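\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Susp}{Susp}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathsf{p}}

\begin{document}

\title[Local circle actions on Alexandrov $3$-spaces]{A short proof of the classification of local isometric circle actions on Alexandrov $3$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Galaz-Garc\'ia and N\'u\~nez-Zimbr\'on that classifies isometric local circle actions on closed three-dimensional Alexandrov spaces and splits each such space into a $3$-manifold and suspensions of the real projective plane. Outside the classical Seifert case, an equivalence between two actions comes from a section of a single circle bundle over a surface with the homotopy type of a graph. The invariant metrics are given by an explicit formula.
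\end{abstract}

\maketitle

\section{Introduction}

Alexandrov spaces are length spaces with a lower curvature bound in the sense of triangle comparison \cite{BGP}. They include the compact Riemannian manifolds and orbifolds, and in low dimensions those with enough symmetry can be classified. In dimension three, N\'u\~nez-Zimbr\'on \cite{NZ} determined the \emph{closed} ones (compact, with empty boundary) that carry an isometric circle action, extending the work of Raymond \cite{R} on manifolds.

This article concerns the wider class of \emph{local circle actions}. These are partitions of a space into points and circles, called \emph{fibers}, which near each fiber are the orbits of an effective circle action. On manifolds they are described by the following result, whose case $f=t=0$ is due to Seifert \cite{S}.

\begin{theorem}[Orlik and Raymond \cite{OR}, Fintushel \cite{F}]
\label{T:A}
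Local circle actions on closed, connected topological $3$-manifolds are classified up to equivariant equivalence by the permissible tuples
\[
\{b;\varepsilon,g,(f,k_1),(t,k_2);\{(\alpha_i,\beta_i)\}_{i=1}^n\}.
\]
\end{theorem}

The invariants, their permissible values and the notion of equivalence are explained in Section~\ref{S:LOCAL}.

A closed Alexandrov $3$-space may have \emph{topologically singular} points, at which the space of directions is a projective plane. The simplest example is the suspension $\Susp(\RP^2)$. Our purpose is to give a simpler proof of the following extension of Theorem~\ref{T:A} to such spaces.

\begin{theorem}[Galaz-Garc\'ia and N\'u\~nez-Zimbr\'on \cite{GN}]
\label{T:B}
Fix $r\geq0$, and consider the closed, connected Alexandrov $3$-spaces $X$ with $2r$ topologically singular points, equipped with an isometric local circle action.
\begin{itemize}
\item[1.] Their equivariant equivalence classes correspond bijectively to the tuples
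\begin{equation}
\label{E:X}
\begin{split}
\{b;\varepsilon,g,(f,k_1),(t,k_2),(s,k_3);{}&\{(\alpha_i,\beta_i)\}_{i=1}^n;\\
&(r_1,\dots,r_{s-k_3});(q_1,\dots,q_{k_3})\}
\end{split}
\end{equation}
in which $0\leq k_1\leq f$, $0\leq k_3\leq s$, the three lists are unordered, the $r_i$ and $q_j$ are positive even integers with total sum $2r$, and
\begin{equation}
\label{E:M}
\{b;\varepsilon,g,(f+s,k_1+k_3),(t,k_2);\{(\alpha_i,\beta_i)\}_{i=1}^n\}
\end{equation}
is permissible in Theorem~\ref{T:A}.

\item[2.] If $X$ has invariants \eqref{E:X} and $M$ is the manifold with invariants \eqref{E:M}, then $X$ is equivariantly equivalent to a connected sum
\[
M\#\underbrace{\Susp(\RP^2)\#\cdots\#\Susp(\RP^2)}_{r}.
\]
\end{itemize}
\end{theorem}

We have made two conventions of \cite{GN} precise. There the $r_i$ and $q_j$ are called non-negative, but a zero entry would describe a component already counted by $f$ or $t$. Also, the restrictions of Theorem~\ref{T:A} have to be imposed on \eqref{E:M}, since otherwise $M$ does not exist. In particular, $b=0$ when $s>0$.

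Theorem~\ref{T:B} is used in \cite{GGN,GN2}, and the only earlier proof we know is the original one. That proof cuts $X$ into a circle bundle and seven kinds of blocks and extends a cross-section block by block. It relies on the classification in \cite{NZ} for the singular blocks and on \cite{R} for the exceptional fibers. To realize the invariants, it lifts the action to a double branched cover and then compares distances by perturbing geodesics and carrying them through chains of charts.

Our proof needs none of these steps. A map that covers a homeomorphism of fiber spaces is automatically continuous at the one-point fibers. We may therefore delete these fibers, and the singular points go with them. All remaining fibers have neighborhoods of the one form $S^1\times_{\Z_\alpha}\R^2$, and the local equivalences between two actions fit together as soon as a certain circle bundle has a section. It has one whenever the fiber space has boundary (Proposition~\ref{P:LIFT}). The metrics come from averaging and then stretching across the fibers (Proposition~\ref{P:METRIC}), and part~2 follows from part~1. Besides standard local results, we quote only a classification of double covers of surfaces and Seifert's case of Theorem~\ref{T:A}. The other cases of that theorem serve only to name $M$.

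The gluing argument is a continuous, twisted version of an idea of Haefliger and Salem \cite{HaS}, who showed that locally equivalent smooth torus actions with a given orbit space are parametrized by its second cohomology. The local picture at a singular point and the connected sums are those of \cite{NZ,GN}. The normalization of the pairs $(\alpha_i,\beta_i)$ by moving fibers around loops goes back to \cite{S}. Averaging a metric over local actions and making the orbits relatively short are familiar from Cheeger and Gromov \cite{CG}.

Section~\ref{S:PRELIM} states the local results we use. Section~\ref{S:LOCAL} defines the invariants and Section~\ref{S:CONSTR} realizes them. Theorem~\ref{T:B} is proved in Section~\ref{S:CLASS}.

\section{Preliminaries}
\label{S:PRELIM}

\subsection*{Group actions}
We regard $S^1$ as the unit circle in $\C$ and $\Z_\alpha$ as its subgroup of order $\alpha$. An effective circle action on $S^2$ or $\RP^2$ is equivariantly homeomorphic to the action by rotations about an axis \cite{M}. We also need two slice theorems.

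\begin{thm}[Raymond \cite{R}]
\label{T:TUBE}
An effective circle action on a connected topological $3$-manifold without boundary is free on a dense set. An orbit with finite isotropy $\Z_\alpha$ is the core of an invariant neighborhood $S^1\times_{\Z_\alpha}\R^2$, where $\Z_\alpha$ acts faithfully and orthogonally on $\R^2$.
\end{thm}

\begin{thm}[{Harvey and Searle \cite[Theorem~B]{HS}}]
\label{T:CONE}
If a compact Lie group acts isometrically on an Alexandrov space and fixes a point $x$, then small open balls about $x$ are equivariantly homeomorphic to the cone over the space of directions at $x$.
\end{thm}

Theorem~\ref{T:CONE} also holds for an action defined only near $x$. Indeed, $x$ has arbitrarily small compact neighborhoods that contain all shortest paths between their points \cite[Section~7.1]{Pet}. The intersection of all translates of one of them is an invariant neighborhood of the same kind, hence an Alexandrov space to which the theorem applies.

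\subsection*{Alexandrov $3$-spaces}
In a closed Alexandrov $3$-space every space of directions is homeomorphic to $S^2$ or $\RP^2$, and every point has a neighborhood homeomorphic to the cone over its space of directions (\cite{Per}; see also \cite{GG}). So the topologically singular points are exactly the non-manifold points, and there are finitely many. By the quotient and globalization theorems of \cite{BGP}, a compact Riemannian orbifold locally modeled on $\R^3$ and $\R^3/\{\pm1\}$ is a closed Alexandrov space.

\section{Local circle actions and their invariants}
\label{S:LOCAL}

Let $X$ be a closed, connected Alexandrov $3$-space, partitioned into points and simple closed curves. The partition is an \emph{isometric local circle action} if each fiber has, for some $\delta>0$, an open $\delta$-neighborhood $V$ with an effective circle action that preserves the restricted distance and whose orbits are fibers. We call these actions \emph{chart actions}. We write $\p\colon X\to X^*$ for the projection to the space of fibers, and we denote images under $\p$ by an asterisk.

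\subsection*{Fiber types}
A chart action fixes the singular points in $V$, since they are finite in number, and their complement in $V$ is a connected manifold. By Section~\ref{S:PRELIM}, each orbit in $V$ has arbitrarily small invariant neighborhoods of one of the following forms, which we call \emph{models}. The circle acts on the first factor.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Type & Model & Orbit space\\
\hline
$R$ & $S^1\times\R^2$ & plane\\
$E$ & $S^1\times_{\Z_\alpha}\R^2$, rotations, $\alpha\geq2$ & plane\\
$SE$ & $S^1\times_{\Z_2}\R^2$, a reflection & half-plane with an $SE$-edge\\
$F$ & $\C\times\R$ & half-plane with an $F$-edge\\
$SF$ & $(\C\times\R)/\{\pm1\}$ & quadrant with an $F$- and an $SE$-edge\\
\hline
\end{tabular}
\end{center}

In the last row the orbit map is $[u,a]\mapsto(|u|,|a|)$, the $F$-edge is $u=0$ and the $SE$-edge is $a=0$. In every model the free orbits form a connected, dense, open set.

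\begin{lem}
\label{L:SIGN}
Near any fiber in their common domain, two chart actions $\mu,\mu'$ coincide or differ by the inversion $z\mapsto z^{-1}$.
\end{lem}

\begin{proof}
An orientation-preserving isometry $\theta$ of a circle fiber that has a fixed point is the identity. For the iterates $\theta^jx$ of any point move monotonically, so they converge to a fixed point, and their distance to that point is constant.

Take a model $W$ for $\mu$ in the common domain. If $x\in W$ lies on a free $\mu$-orbit, then $\mu'(z)x=\mu(c)x$ for a unique $c\in S^1$, which depends continuously on $(z,x)$. By the first paragraph, $\mu'(z)=\mu(c)$ on the whole orbit. Hence $z\mapsto c$ is a homomorphism, say $c=z^m$. The free part of $W$ is connected and dense, so $m$ is constant and $\mu'(z)=\mu(z^m)$ on $W$. Since $\mu'$ has a free orbit in $W$, we get $m=\pm1$.
\end{proof}

In particular, the type of a fiber does not depend on the chart. The symbol of a type will also denote the union of the fibers of that type.

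\subsection*{The fiber space}
The table shows that $X^*$ is a compact, connected surface whose interior consists of $R$-points and finitely many $E$-points. A boundary circle is of type $F$, of type $SE$, or \emph{mixed}. A mixed circle is cut by $SF$-points into arcs that alternate between $F$ and $SE$, so the number of these points is positive and even.

By Lemma~\ref{L:SIGN}, the chart actions and their inverses define exactly two germs of actions along each fiber. These germs form a double cover $A_X\to X^*$, and a section of $A_X$ over an open set $U$ is a circle action on $\p^{-1}(U)$. Let $w_X\in H^1(X^*;\Z_2)$ be the class of this cover. Over the interior, choosing an action amounts to orienting the fibers, so $w_X$ depends only on the partition.

The two orientations of $X$ along each $R$- or $E$-fiber form a second double cover $O_X$, of the interior of $X^*$. A local orientation of $X^*$ and a point of $A_X$ together determine a point of $O_X$, so $O_X$ has class $w_X+w_1(X^*)$. Since $F$ has codimension two, $X\setminus(SE\cup SF)$ is orientable exactly when $O_X$ is trivial. We call this the \emph{oriented case}, and regard an orientation as part of the data.

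\begin{definition}[cf.~\cite{OR,F,GN}]
An \emph{equivariant equivalence} is a fiber-preserving homeomorphism which, in the oriented case, preserves the orientation of the complement of $SE\cup SF$.
\end{definition}

\subsection*{The invariants}
Let $S$ be a compact, connected surface and $w\in H^1(S;\Z_2)$. A boundary circle is \emph{twisted} if $w$ is non-zero on it. The number $k$ of twisted circles is even. The next result is usually stated in terms of $\mathrm{O}(2)$-bundles with first Stiefel--Whitney class $w$.

\begin{thm}[{\cite{S}, \cite[Theorem~1]{F}}]
\label{T:SURF}
Pairs $(S,w)$ are classified up to homeomorphism by the genus $g$, the number of boundary circles, the number $k$ and a symbol $\varepsilon$. If $k>0$, then $\varepsilon$ is $o$ or $n$ according as $S$ is orientable or not. If $k=0$, then $\varepsilon$ specifies one of the following normal forms on standard generators, which are $a_j,b_j$ for orientable $S$ (symbols $o_i$) and $v_j$ for non-orientable $S$ (symbols $n_i$):
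\[
\begin{array}{ll}
o_1\colon\ w=0; & o_2\colon\ w(a_j)=w(b_j)=1\text{ for all }j,\ g\geq1;\\
n_1\colon\ w=0; & n_3\colon\ w(v_j)=0\text{ exactly for }j=1,\ g\geq2;\\
n_2\colon\ w(v_j)=1\text{ for all }j;\quad & n_4\colon\ w(v_j)=0\text{ exactly for }j=1,2,\ g\geq3.
\end{array}
\]
\end{thm}

We can now define the tuple \eqref{E:X} of $X$.
\begin{itemize}
\item The invariants $\varepsilon$ and $g$ are those of $(X^*,w_X)$. The oriented case is the case $\varepsilon\in\{o_1,n_2\}$.

\item There are $f$ boundary circles of type $F$, $t$ of type $SE$, and $s$ mixed ones. Of these, $k_1$, $k_2$ and $k_3$, respectively, are twisted. The $r_i$ and the $q_j$ count the $SF$-points on the untwisted and on the twisted mixed circles.

\item There are $n$ fibers of type $E$. At such a fiber, an orientation of $X$ and a choice of action orient the slice $\R^2$. The element $e^{2\pi i/\alpha}$ rotates the slice by an angle $2\pi\nu/\alpha$, and the \emph{Seifert pair} $(\alpha,\beta)$ is defined by $\beta\nu\equiv1\pmod\alpha$ and $0<\beta<\alpha$. Inverting the action leaves the pair unchanged, while reversing the orientation replaces $\beta$ by $\alpha-\beta$. To define $(\alpha_i,\beta_i)$ we use the given orientation in the oriented case, and otherwise a local orientation for which $\beta_i\leq\alpha_i/2$.

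\item If $\partial X^*\neq\emptyset$, then $b=0$. Otherwise $X$ is a Seifert manifold and $b$ is its obstruction class \cite{S,O}. This is an integer in the oriented case. In the other cases it lies in $\Z_2$, and it is zero if some $\alpha_i=2$.
\end{itemize}

These are the invariants of \cite{GN}, where the boundary circles are counted through the corresponding blocks. Equivariant equivalences preserve them, because they preserve singular points, point fibers, $\partial X^*$, $w_X$ and, by \cite{S}, Seifert's invariants.

For $s=0$ we obtain the invariants of Theorem~\ref{T:A}. A tuple there is \emph{permissible} if $0\leq k_1\leq f$, $0\leq k_2\leq t$, the number $k=k_1+k_2$ is even, $(\varepsilon,g,k)$ occurs in Theorem~\ref{T:SURF}, and $b$ and the coprime pairs $(\alpha_i,\beta_i)$ lie in the ranges just described. For general $X$ we have $k=k_1+k_2+k_3$, so the tuple of $X$ satisfies the conditions in Theorem~\ref{T:B}.

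\section{Constructing spaces with given invariants}
\label{S:CONSTR}

We call a local circle action on an orbifold \emph{smooth} if it is given by smooth effective actions on connected open sets which agree locally up to inversion. Fix a tuple \eqref{E:X} as in Theorem~\ref{T:B}.

The usual construction of the manifold $M$ with invariants \eqref{E:M} gives a smooth local action (see \cite{OR,F}). Take the pair $(S,w)$ prescribed by \eqref{E:M} and its double cover $S_w$, and form the circle bundle $S_w\times_{\Z_2}S^1$, where $\Z_2$ acts on $S^1$ by conjugation. Over $n+1$ interior disks, replace the bundle by linear solid tori, sewn in equivariantly according to the pairs $(\alpha_i,\beta_i)$ and $(1,b)$. Over each circle $C\subset\partial S$ attach $(S_w|_C)\times_{\Z_2}Z$, where $Z$ is a disk (for type $F$) or a M\"obius band (for type $SE$) with its standard $\mathrm{O}(2)$-action.

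Next, $\Susp(\RP^2)$ is the quotient of $S^3\subset\C\times\R\times\R$ by $(u,a,c)\mapsto(-u,-a,c)$, and the circle acts on it by rotating $u$. The orbit space is a bigon with one $F$-edge and one $SE$-edge. To form an \emph{equivariant connected sum} with this orbifold, delete a small invariant ball about an $F$-point of each summand and identify the boundary spheres by an equivariant orthogonal map. The resulting local action is smooth. Its fiber space is a boundary connected sum with the bigon. Thus $(S,w)$ and the $E$-fibers are unchanged, and one $SE$-arc with two $SF$-endpoints is inserted into the chosen boundary circle. In the oriented case we extend the given orientation.

Choose $s-k_3$ untwisted and $k_3$ twisted $F$-circles of $M^*$. Attach $r_i/2$ suspensions along the $i$-th untwisted circle and $q_j/2$ along the $j$-th twisted one. We obtain a closed orbifold
\begin{equation}
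\label{E:SUM}
N=M\#\underbrace{\Susp(\RP^2)\#\cdots\#\Susp(\RP^2)}_{r}
\end{equation}
with a smooth local circle action whose invariants are \eqref{E:X}.

\begin{prop}
\label{P:METRIC}
The orbifold $N$ has an Alexandrov metric for which its local circle action is isometric.
\end{prop}

\begin{proof}
Cover $N$ by domains $V_1,\dots,V_m$ of the smooth actions. Haar measure is invariant under inversion, so averaging a tensor over the circle gives the same result in every chart. By averaging we obtain an invariant Riemannian metric $\mathsf{g}_0$ and an invariant smooth partition of unity $\rho_1,\dots,\rho_m$ subordinate to the cover. By compactness, the lengths of the fibers are bounded by some $L$. Put
\[
\mathsf{g}=\mathsf{g}_0+\lambda^2\sum_{i=1}^m d\rho_i^{\,2},\qquad \lambda=m(L+3).
\]
This metric is invariant and gives the fibers the same lengths as $\mathsf{g}_0$. Its distance $d$ is an Alexandrov metric, for which each $\rho_i$ is $\lambda^{-1}$-Lipschitz.

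Let $\gamma$ be a fiber and choose $i$ with $\rho_i(\gamma)\geq1/m$. Then $\rho_i>0$ on the open neighborhood $B_{L+3}(\gamma)$, which therefore lies in $V_i$. If $x,y\in B_1(\gamma)$, then $d(x,y)<L+2$, so a shortest path from $x$ to $y$ stays in $V_i$. Its image under $z\in S^1$ has the same length, whence $d(zx,zy)\leq d(x,y)$. Taking $y\in\gamma$ shows that $B_1(\gamma)$ is invariant, and applying $z^{-1}$ then gives $d(zx,zy)=d(x,y)$. The action on $B_1(\gamma)$ is effective because free orbits are dense.
\end{proof}

\begin{rem}
An arbitrary invariant Riemannian metric would not do. Consider the flat Klein bottle obtained from $\R^2$ by the identifications $(x,y)\sim(x+1,-y)\sim(x,y+8)$, with fibers in the $y$-direction, and take its product with a circle. The points $(0,-1)$ and $(0,1)$ are at distance $1$, but their translates $(0,0)$ and $(0,2)$ along the fiber are at distance $2$.
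\end{rem}

\section{The equivariant and topological classification}
\label{S:CLASS}

Let $X$ and $Y$ be closed, connected Alexandrov $3$-spaces with isometric local circle actions. Suppose we are given a homeomorphism $h\colon X^*\to Y^*$ and an isomorphism $A_X\to A_Y$ over it. Then each local choice of action on $X$ corresponds to one on $Y$, and there is an induced map $O_X\to O_Y$. We call these data a \emph{matching} if
\begin{itemize}
\item[(i)] $h$ preserves fiber types;
\item[(ii)] corresponding $E$-fibers have equal Seifert pairs with respect to corresponding local orientations;
\item[(iii)] in the oriented case, the given orientations correspond.
\end{itemize}

\begin{lem}
\label{L:MATCH}
If $X$ and $Y$ have the same invariants, then a matching exists.
\end{lem}

\begin{proof}
Theorem~\ref{T:SURF} gives a homeomorphism $h$ with $h^*w_Y=w_X$. Any two boundary circles of $Y^*$ are exchanged by a half twist supported in a pair of pants that contains them. If both are twisted or both are untwisted, the half twist preserves $w_Y$, because $H_1(Y^*;\Z_2)$ is generated by the two circles and by cycles outside the pair of pants. So we may assume that $h$ takes each boundary circle to one of the same type with the same number of $SF$-points.

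Between two such circles there are type-preserving homeomorphisms of both orientations. Hence, after an isotopy in a collar, $h$ preserves types on the boundary. After a further isotopy in the interior, it takes the $E$-point $e_i\in X^*$ with invariants $(\alpha_i,\beta_i)$ to the $E$-point $e_i'\in Y^*$ with the same index. This gives (i).

There are two isomorphisms $A_X\to A_Y$ over $h$, and they induce opposite maps $O_X\to O_Y$. In the oriented case one of them satisfies (iii), and (ii) follows. Otherwise $O_Y$ is connected, and we choose either one. If (ii) fails at $e_i$, the two pairs have the form $(\alpha,\beta)$ and $(\alpha,\alpha-\beta)$. Drag $e_i'$ around a loop with non-trivial monodromy in $O_Y$, by an isotopy of $Y^*$ that fixes the boundary and the other $E$-points. Lift this isotopy to $A_Y$ and compose our data with its final stage. This reverses $O_X\to O_Y$ over $e_i$ and leaves it unchanged over the other $e_j$. Doing so wherever (ii) fails, we obtain a matching.
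\end{proof}

\begin{prop}
\label{P:LIFT}
If $\partial X^*\neq\emptyset$, then the homeomorphism $h$ of any matching is covered by an equivariant equivalence $X\to Y$.
\end{prop}

\begin{proof}
Let $B=X^*\setminus(F\cup SF)^*$. By a \emph{lift} over an open set $U\subset B$ we mean a homeomorphism $\p^{-1}(U)\to\p^{-1}(h(U))$ that covers $h$ and is locally equivariant for corresponding actions.

\smallskip
\noindent\emph{Step 1. Lifts exist near every point of $B$.}
By (i) and (ii), corresponding actions near a fiber and its image have the same model $S^1\times_{\Z_\alpha}\R^2$, where $\alpha\geq1$. In these models $h$ is a germ of a homeomorphism of $\R^2/\Z_\alpha$ fixing the origin. For type $E$ we orient the slices by corresponding local orientations, so that this germ preserves orientation. It is then covered by a $\Z_\alpha$-equivariant germ $\tilde h$ of a homeomorphism of $\R^2$: for type $SE$ extend by reflection, and for type $E$ lift to the $\alpha$-fold cover of a punctured disk. The map $[z,v]\mapsto[z,\tilde h(v)]$ is a lift.

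\smallskip
\noindent\emph{Step 2. If $\varphi,\psi$ are lifts over $U$ and an action over $U$ is chosen, then $\psi(x)=\varphi(u(x^*)x)$ for a continuous function $u\colon U\to S^1$.}
Over the dense set $U\cap R^*$ the action is free, so $u$ exists there and is unique and continuous. It suffices to extend $u$ continuously in each model $S^1\times_{\Z_\alpha}\R^2$. Put $\chi[z,v]=z^\alpha$. The function
\[
x\longmapsto \chi(\varphi^{-1}\psi(x))/\chi(x)
\]
is continuous and invariant, so it descends to $\R^2/\Z_\alpha$, where it extends $u^\alpha$. As $\R^2/\Z_\alpha$ is simply connected, this extension has continuous $\alpha$-th roots. As the $R$-points of the model form a connected set, one of these roots extends $u$.

\smallskip
\noindent\emph{Step 3. There is a lift over $B$.}
Cover $B$ by open sets $U_i$, each with a chosen action $\mu_i$ and a lift $\varphi_i$. Let a point $(y,z)\in U_i\times S^1$ stand for the map $\varphi_i\circ\mu_i(z)$ on the fiber over $y$. Over $y\in U_i\cap U_j$ we have $\mu_j(z)=\mu_i(z^{\pm1})$, with a locally constant sign. By Step~2,
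\[
\varphi_j\circ\mu_j(z)=\varphi_i\circ\mu_i\bigl(u_{ij}(y)z^{\pm1}\bigr)\quad\text{on }\p^{-1}(y),
\]
with $u_{ij}$ continuous. The transition maps $z\mapsto u_{ij}(y)z^{\pm1}$ satisfy the cocycle condition over $R^*$, where the actions are free, and hence everywhere by continuity. So they glue the $U_i\times S^1$ into a circle bundle over $B$.

The set $B$ is obtained from $X^*$ by deleting part of the boundary, so it is homotopy equivalent to $X^*$. Since $\partial X^*\neq\emptyset$, it is homotopy equivalent to a graph, and the bundle has a section. The section consists of continuous functions $u_i\colon U_i\to S^1$ such that the lifts $x\mapsto\varphi_i(\mu_i(u_i(x^*))x)$ agree on overlaps. Together they form a lift $\varphi$ over $B$.

\smallskip
\noindent\emph{Step 4. The lift extends to $X$.}
If $x\in F\cup SF$, the fiber over $h(x^*)$ is a single point, and we define $\varphi(x)$ to be that point. If $x_j\to x$, every accumulation point of $\varphi(x_j)$ in the compact space $Y$ lies over $h(x^*)$. Hence $\varphi(x_j)\to\varphi(x)$. Thus $\varphi\colon X\to Y$ is a continuous bijection of compact metric spaces, and so a homeomorphism. It preserves fibers, and by (iii) it preserves orientation in the oriented case.
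\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Section~\ref{S:LOCAL} assigns to each equivalence class a tuple \eqref{E:X} that satisfies the stated conditions, and Section~\ref{S:CONSTR} shows that every such tuple occurs. Suppose that $X$ and $Y$ have the same tuple. If $f+t+s=0$, they are Seifert manifolds, and they are equivalent by Seifert's case of Theorem~\ref{T:A}. Otherwise $\partial X^*\neq\emptyset$, and they are equivalent by Lemma~\ref{L:MATCH} and Proposition~\ref{P:LIFT}. This proves part~1. In particular, $X$ is equivalent to the connected sum \eqref{E:SUM} built from its own invariants, which proves part~2.
\end{proof}

\end{document}
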